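\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hp}{\widehat{\phi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\li}{li}

\begin{document}

\title[A local formula for logarithmic means]{A local formula for logarithmic means and two conjectures of Ramar\'e}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an arithmetic function whose Dirichlet series has few poles, and moderate growth away from them, in a half-plane $\re s\geq\sg$. We show that for any fixed $c>1$ the sum $\sum_{n\leq x}f(n)/n$ is determined, up to $O(x^{\sg-1})$, by the sums $\sum_{n\leq y}f(n)$ with $x\leq y\leq cx$.

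We use this to prove two conjectures of Ramar\'e on the strong form of Landau's equivalence theorem. Unconditionally and with effective constants,
$$
\Big|\sum_{n\leq x}\frac{\mu(n)}{n}\Big|\ll_{c,\e}\sup_{x\leq y\leq cx}\frac1y\Big|\sum_{n\leq y}\mu(n)\Big|+x^{-1/2+\e},
$$
and the same relation holds between the remainders in Mertens' theorem and in the prime number theorem. The conjectures ask for $x^{-1/4}$ and for some value of $c$.

For the primes we also remove the additive term altogether: the two remainders have suprema of the same order on every interval $[x,2x]$. Lastly, we show that the exponent $1/2$ in our formula cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $C_0$ be Euler's constant, and for $x>0$ put
\begin{align*}
\Delta(x)&:=\sum_{n\leq x}\Lambda(n)-x, & r(x)&:=\sum_{n\leq x}\frac{\Lambda(n)}{n}-\log x+C_0,\\
M(x)&:=\sum_{n\leq x}\mu(n), & m(x)&:=\sum_{n\leq x}\frac{\mu(n)}{n}.
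\end{align*}
By work of Landau and Axer, the four statements $\Delta(x)=o(x)$, $r(x)=o(1)$, $M(x)=o(x)$ and $m(x)=o(1)$ can be deduced from one another by elementary arguments (see \cite[Sec.~8.1]{MV}). A quantitative form of this equivalence is needed in explicit number theory, where one usually has bounds for $\Delta$ and $M$ and wants bounds for $r$ and $m$.

Partial summation gives
\begin{equation}\label{eq:ps}
r(x)=\frac{\Delta(x)}{x}-\int_x^\infty\frac{\Delta(y)}{y^2}\,dy,\qquad m(x)=\frac{M(x)}{x}-\int_x^\infty\frac{M(y)}{y^2}\,dy.
\end{equation}
These identities involve every scale beyond $x$, and inserting an upper bound into them is wasteful. For example, the bound $|\Delta(y)|\leq y/\log y$ does not even make the first integral converge. Ramar\'e proposed that only the scales comparable to $x$ should matter. Under the name \emph{strong form of Landau's equivalence theorem} he made the following conjectures (see \cite{RamL,RamS} and the survey \cite{RamN}).

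\begin{conj}[Ramar\'e]\label{conj:L}
There are positive constants $c_1,c_2$ such that
$$
|r(x)|\leq c_1\sup_{x/c_2<y\leq c_2x}\frac{|\Delta(y)|}{y}+c_1x^{-1/4}.
$$
\end{conj}

\begin{conj}[Ramar\'e]\label{conj:mu}
There are positive constants $c_1,c_2$ such that
$$
|m(x)|\leq c_1\sup_{x/c_2<y\leq c_2x}\frac{|M(y)|}{y}+c_1x^{-1/4}.
$$
\end{conj}

Both follow at once from the Riemann Hypothesis. They are not formal consequences of multiplicativity: Diamond and Zhang \cite{DZ} showed that for Beurling's generalised primes the prime number theorem need not imply the analogue of $r(x)=o(1)$.

Ramar\'e \cite{RamL,RamQ} proved both inequalities with $x^{-1/4}$ replaced by $x^{-c/\log\log x}$, for some $c>0$. In another direction, Balazard \cite{Bal} obtained
$$
|m(x)|\leq\frac{|M(x)|}{x}+\frac1{x^2}\int_1^x|M(y)|\,dy+\frac{8}{3x},
$$
and Daval \cite{Dav} developed further conversions of this type. Here the additive term is very small, but all the scales below $x$ appear. Recent numerical bounds for $r(x)$ may be found in \cite{BFKNW}.

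If $\zeta(s)\neq0$ for $\re s>\Theta$, then $r(x)$ and $m(x)$ are $O(x^{\Theta-1+\e})$. The value $\Theta=7/8$ announced in \cite{OAI} would thus give the two inequalities with $x^{-1/8+\e}$, but this route to the conjectures requires $\Theta\leq3/4$.

In this paper we prove both conjectures, with the additive term $x^{-1/2+\e}$ that the Riemann Hypothesis would give. No zero-free half-plane inside the critical strip is used. The inequalities come from a linear formula that is valid for a general class of arithmetic functions.

\subsection{Main results}
Throughout, $f:\mb{N}\to\mb{C}$ is a function whose Dirichlet series $F(s):=\sum_{n\geq1}f(n)n^{-s}$ converges absolutely for $\re s>1$. For $x>0$ we write
$$
M_f(x):=\sum_{n\leq x}f(n),\qquad \tM_f(x):=\frac{M_f(x)}{x},\qquad L_f(x):=\sum_{n\leq x}\frac{f(n)}{n}.
$$
We always put $t=\im s$ and $\rho=\beta+i\gamma$. A multiset $\mc{Z}$ of points of the strip $0<\re s<1$ will be called \emph{thin} if $\sum_{\rho\in\mc{Z}}1/|\rho|<\infty$. For such a multiset we define
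$$
\Pi_{\mc{Z}}(s):=\prod_{\rho\in\mc{Z}}\min\{1,|s-\rho|\}.
$$
For each $s$, only finitely many factors differ from $1$.

\begin{defn}\label{def:sparse}
Let $0<\sg<1$. We say that $f$ is \emph{$\sg$-sparse} if $F$ continues meromorphically to a neighbourhood of the half-plane $\re s\geq\sg$, and there are a thin multiset $\mc{Z}$ and constants $A,B$ such that, away from the poles of $F$,
\begin{equation}\label{eq:sparse}
|F(s)|\,\Pi_{\mc{Z}}(s)\leq B(2+|t|)^A\qquad(\sg\leq\re s\leq2).
\end{equation}
\end{defn}

In this situation $F$ is holomorphic at $s=1$, and we set
$$
R_f(x):=L_f(x)-F(1).
$$
The definition allows infinitely many poles, and their real parts may tend to $1$. It involves no bound for the residues and no separation between the poles. As we shall see, classical zero-density estimates imply that $\mu$ and $\Lambda-1$ are $\sg$-sparse for every $\sg\in(1/2,1)$.

\begin{thm}\label{thm:main}
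Let $f$ be $\sg$-sparse, and let $0<a\leq1\leq b$ with $a<b$. There are bounded measurable functions $K,K^*:[a,b]\to\mb{C}$ such that, for all $x\geq1$,
\begin{align}
R_f(x)&=\tM_f(x)+\int_a^b\tM_f(wx)K(w)\,dw+O(x^{\sg-1}),\label{eq:main}\\
\tM_f(x)&=R_f(x)+\int_a^bR_f(wx)K^*(w)\,dw+O(x^{\sg-1}).\label{eq:inverse}
\end{align}
The functions $K,K^*$ and the implied constants depend only on $f,\sg,a$ and $b$.
\end{thm}

The interval $[a,b]$ may be as short as we please. One may also take $b=1$. In that case \eqref{eq:main} recovers the integrals over $(x,\infty)$ in \eqref{eq:ps} from the values of the integrand just \emph{below} $x$.

The proof also covers sums weighted by powers of $\log n$, which were considered in \cite{RamQ}.

\begin{thm}\label{thm:logs}
Under the hypotheses of Theorem \ref{thm:main}, for each fixed integer $h\geq0$ and all $x\geq2$,
$$
\sum_{n\leq x}\frac{f(n)(\log n)^h}{n}-(-1)^hF^{(h)}(1)\ll(\log x)^h\Big(\sup_{ax\leq y\leq bx}|\tM_f(y)|+x^{\sg-1}\Big).
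$$
\end{thm}

If $F$ does have a pole to the right of $\sg$, then the error term in Theorem \ref{thm:main} is smaller than the local size of $\tM_f$ by a power of $x$, at every large scale.

\begin{thm}\label{thm:lower}
Let $f$ be $\sg$-sparse, and suppose that $F$ has a pole at $\rho_0=\beta_0+i\gamma_0$ with $\beta_0>\sg$. Then for each fixed $c>1$ and all sufficiently large $x$,
$$
\int_x^{cx}|\tM_f(y)|\,\frac{dy}{y}\gg x^{\beta_0-1}.
$$
\end{thm}

Lower bounds of this kind for $\Delta$ on $[x,2x]$ are due to Stechkin and Popov \cite[Thms.~6 and 7]{SP} (see also \cite{BPT}), and we claim no novelty for Theorem \ref{thm:lower} in that case.

A multiset in the strip with $O(T/(\log T)^2)$ points up to height $T$ is thin. The next result shows that the restriction on the number of poles in Definition \ref{def:sparse} cannot be relaxed by much.

\begin{thm}\label{thm:opt}
Let $0<\sg<1$. Suppose that $F$ continues meromorphically to a neighbourhood of $\re s\geq\sg$ and is holomorphic at $1$. Suppose also that, for some finite complex measure $\kappa$ with compact support in $(0,\infty)$,
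\begin{equation}\label{eq:opt}
R_f(x)=\int\tM_f(wx)\,d\kappa(w)+o(x^{\sg-1})\qquad(x\to\infty).
\end{equation}
Then, for $T\geq1$, the function $F$ has $O(T)$ poles with $\re s\geq\sg$ and $|t|\leq T$, counted with multiplicity. In particular, no formula of the shape \eqref{eq:opt} with error $o(x^{-1/2})$ holds for $f=\mu$ or for $f=\Lambda-1$.
\end{thm}

\section{Applications}

\subsection{On the conjectures of Ramar\'e}
The following result contains Conjectures \ref{conj:L} and \ref{conj:mu}, and shows that every $c_2>1$ is admissible in them.

\begin{cor}\label{cor:Ram}
Let $\e>0$, and let $0<a\leq1\leq b$ with $a<b$. There is an effectively computable constant $C=C(a,b,\e)$ such that, for all $x\geq1$,
\begin{align*}
|r(x)|&\leq C\sup_{ax\leq y\leq bx}\frac{|\Delta(y)|}{y}+Cx^{-1/2+\e},\\
|m(x)|&\leq C\sup_{ax\leq y\leq bx}\frac{|M(y)|}{y}+Cx^{-1/2+\e}.
\end{align*}
The same holds with the roles of $r(y)$ and $\Delta(y)/y$ exchanged, and with those of $m(y)$ and $M(y)/y$ exchanged.
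\end{cor}

On dyadic intervals, Conjecture \ref{conj:L} is true with no additive term.

\begin{thm}\label{thm:dyadic}
There is an absolute constant $C$ such that, for all $x\geq1$,
$$
\sup_{x\leq y\leq2x}\Big|r(y)-\frac{\Delta(y)}{y}\Big|\leq C\min\Big\{\int_x^{2x}\frac{|\Delta(y)|}{y^2}\,dy,\ \int_x^{2x}\frac{|r(y)|}{y}\,dy\Big\}.
$$
Consequently
$$
\sup_{x\leq y\leq2x}|r(y)|\asymp\sup_{x\leq y\leq2x}\frac{|\Delta(y)|}{y}\qquad(x\geq1).
$$
\end{thm}

The proof distinguishes whether or not the Riemann Hypothesis holds, and the constant here is not effective.

\subsection{On other forms of the prime number theorem}
The weight $1/\log n$ turns the poles of $\zeta'/\zeta$ into branch points, so Theorem \ref{thm:main} does not apply directly to $\pi(x)$ or to $\sum_{p\leq x}1/p$. These sums can nevertheless be included. Let $B_0$ be the Meissel--Mertens constant, and for $x\geq2$ put
\begin{align*}
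E_1(x)&:=\Delta(x), & E_3(x)&:=(\pi(x)-\li(x))\log x,\\
E_2(x)&:=x\,r(x), & E_4(x)&:=\Big(\sum_{p\leq x}\frac1p-\log\log x-B_0\Big)x\log x.
\end{align*}

\begin{thm}\label{thm:forms}
Let $c>1$ and $\e>0$. For all $i,j\in\{1,2,3,4\}$ and $x\geq2$,
$$
\sup_{x\leq y\leq cx}|E_i(y)|\ll_{c,\e}\sup_{x\leq y\leq cx}|E_j(y)|+x^{1/2+\e}.
$$
\end{thm}

\subsection{On progressions and number fields}
Let $\lambda$ be the Liouville function. For a number field $k$, define $\Lambda_k$ by $-\zeta_k'(s)/\zeta_k(s)=\sum_n\Lambda_k(n)n^{-s}$.

\begin{cor}\label{cor:L}
The following functions are $\sg$-sparse, so that Theorems \ref{thm:main} and \ref{thm:logs} apply to them.
\begin{enumerate}
\item[(a)] For every $\sg\in(1/2,1)$: the functions $\mu\chi$ and $\lambda\chi$, where $\chi$ is any Dirichlet character, and the function $\Lambda(n)1_{n\equiv l\ (\mathrm{mod}\ q)}-1/\varphi(q)$, where $(l,q)=1$.
\item[(b)] For every $\sg\in(1-1/d,1)$: the function $\Lambda_k-1$, where $k$ is a number field of degree $d\geq3$.
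\end{enumerate}
\end{cor}

No uniformity in $q$ or $k$ is asserted.

\subsection{On a third conjecture of Ramar\'e}
In \cite{RamM}, Ramar\'e also conjectured that
\begin{equation}\label{eq:third}
\frac{|M(x)|}{x}\leq c_1\sup_{x/c_2<y\leq c_2x}\frac{|\Delta(y)|}{y}+c_1x^{-1/4}.
\end{equation}
We do not prove this. Unlike the first two conjectures, it has consequences for the multiplicities of zeros. Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta$. The classical bound $M(x)\ll x^{\Theta+\e}$ gives \eqref{eq:third} if $\Theta<3/4$. If $\Theta\geq3/4$, then $\Delta(x)\ll x^\Theta$ by a theorem of Grosswald \cite{Gro}. In that case \eqref{eq:third} would give $M(x)\ll x^\Theta$, and so every zero on the line $\re s=\Theta$ would be simple.

When $\Theta>1/2$, Theorem \ref{thm:lower} shows that $\sup_{x\leq y\leq cx}|\Delta(y)|\gg x^{\Theta-\e}$. Hence \eqref{eq:third} does hold after its right-hand side is multiplied by $x^\e$.

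\section{Proof Ideas}

\subsection{Averaging out the zeros}
Consider the function
\begin{equation}\label{eq:D}
D(x):=r(x)-\frac{\Delta(x)}{x}=\sum_{n\leq x}\frac{\Lambda(n)}{n}\Big(1-\frac nx\Big)-\log x+C_0+1.
\end{equation}
It is continuous, and away from the prime powers it satisfies
\begin{equation}\label{eq:Dprime}
D'(x)=\frac{\Delta(x)}{x^2},\qquad (xD(x))'=r(x).
\end{equation}
It also has the standard, absolutely convergent explicit formula
\begin{equation}\label{eq:explicit}
D(x)=\sum_\rho\frac{x^{\rho-1}}{\rho(1-\rho)}+O\Big(\frac1x\Big)\qquad(x\geq1),
\end{equation}
where $\rho$ runs over the non-trivial zeros of $\zeta$. This formula is the basis of \cite{RamL}.

By \eqref{eq:Dprime}, the variation of $D$ on an interval is controlled by the values of $\Delta$ there. To prove Conjecture \ref{conj:L} it is therefore enough to find one average of $D$ over $[x,c_2x]$ that is $O(x^{-1/4})$.

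Suppose that $\rho$ is a zero with $\beta>3/4$ and $\gamma>0$. Replacing $x$ by $xe^{\pi/\gamma}$ multiplies $x^{\rho-1}$ by a negative real number. A suitable convex combination of $D(x)$ and $D(xe^{\pi/\gamma})$ thus contains no term from $\rho$ or $\overline{\rho}$, and none of the other terms in \eqref{eq:explicit} has grown. We repeat this for every such zero. The logarithms of the dilations add up to
$$
\ell=\sum_{\beta>3/4,\ \gamma>0}\frac{\pi}{\gamma},
$$
which is finite by a zero-density estimate. We obtain an average of $D$ over $[x,e^\ell x]$ in which only the zeros with $\beta\leq3/4$ remain, and hence
$$
|D(x)|\leq\ell\sup_{x\leq y\leq e^\ell x}\frac{|\Delta(y)|}{y}+O(x^{-1/4}).
$$

Klurman and Mangerel \cite{KM} compare a logarithmic mean with a dilated Ces\`aro mean, choosing the dilation so that the multiplier in Perron's formula vanishes at $s=1$. The device above is of the same kind, with one dilation for each unwanted pole. Functions of small exponential type with prescribed zeros are also a classical tool for non-harmonic Fourier series; see \cite{Lev}.

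\subsection{Towards Theorem \ref{thm:main}}
Two more points are needed. First, to make the interval short we use dilations only for poles of large height. The finitely many other poles are removed by a differential operator, which does not enlarge supports.

Second, nothing like \eqref{eq:explicit} is available for $\mu$, since we have no control of $1/\zeta'(\rho)$. However, the multiplier of our average is bounded by $\Pi_{\mc{Z}}(s)$, so it compensates for a whole cluster of poles however tight the cluster is. Its product with $1/\zeta(s)$ then grows at most polynomially, and we can move the contour without evaluating any residue.

\section{Proofs of the main theorems}

\subsection{Construction of the kernel}
For a compactly supported integrable function $\phi$ on $\mb{R}$, write
$$
\hp(s):=\int_{\mb{R}}\phi(u)e^{su}\,du,
$$
and use the same notation for measures.

\begin{prop}\label{prop:kernel}
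Let $\mc{Z}$ be a thin multiset and let $I$ be a compact interval of length $\ell>0$. There is a smooth function $\phi:\mb{R}\to\mb{C}$, supported in $I$, with the following properties.
\begin{enumerate}
\item[(i)] For every $N\geq0$, uniformly for $0\leq\re s\leq2$,
$$
\hp(s)\ll_N(2+|t|)^{-N}\,\Pi_{\mc{Z}}(s).
$$
\item[(ii)] If $|t|\leq1/\ell$ and $s\notin\mc{Z}$, then $\hp(s)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Translating $\phi$ by $u_0$ multiplies $\hp(s)$ by $e^{su_0}$, so we may assume that $I=[0,\ell]$. As $\mc{Z}$ is thin, we can choose $T\geq4$ such that
\begin{equation}\label{eq:T}
\sum_{\rho\in\mc{Z},\ |\gamma|>T}\frac{\pi}{|\gamma|}\leq\frac{\ell}{2}.
\end{equation}
For each $\rho\in\mc{Z}$ with $|\gamma|>T$, put $h_\rho:=\pi/|\gamma|<1$ and define the probability measure
$$
\nu_\rho:=\frac{e^{\beta h_\rho}\delta_0+\delta_{h_\rho}}{e^{\beta h_\rho}+1},
$$
where $\delta_u$ is the unit mass at $u$. Since $e^{\rho h_\rho}=-e^{\beta h_\rho}$, we have
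$$
\widehat{\nu}_\rho(s)=\frac{e^{sh_\rho}-e^{\rho h_\rho}}{e^{\beta h_\rho}+1}=\frac{h_\rho}{e^{\beta h_\rho}+1}\int_\rho^se^{\xi h_\rho}\,d\xi.
$$
Let $0\leq\re s\leq2$. The last expression is at most $e^{2h_\rho}|s-\rho|$ in modulus. Also $|\widehat{\nu}_\rho(s)|\leq e^{2h_\rho}$, because $\nu_\rho$ is a probability measure on $[0,h_\rho]$. Thus
\begin{equation}\label{eq:factor}
|\widehat{\nu}_\rho(s)|\leq e^{2h_\rho}\min\{1,|s-\rho|\}.
\end{equation}

Take independent random variables with the laws $\nu_\rho$, one for each such $\rho$ counted with multiplicity, and let $\nu$ be the law of their sum. (If there are none, then $\nu=\delta_0$.) By \eqref{eq:T} the sum always converges and lies in $[0,\ell/2]$. Bounded convergence gives $\widehat{\nu}=\prod\widehat{\nu}_\rho$. Hence, by \eqref{eq:T} and \eqref{eq:factor},
\begin{equation}\label{eq:nu}
|\widehat{\nu}(s)|\leq e^{\ell}\prod_{\rho\in\mc{Z},\ |\gamma|>T}\min\{1,|s-\rho|\}\qquad(0\leq\re s\leq2).
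\end{equation}

Fix a smooth function $\eta\geq0$ with integral $1$ and support in $[0,\ell/2]$, and put $\omega:=\eta\ast\nu$. Then $\omega$ is smooth and non-negative, has integral $1$, and is supported in $[0,\ell]$. Only finitely many $\rho\in\mc{Z}$ have $|\gamma|\leq T$, so we may define
$$
P(s):=\prod_{\rho\in\mc{Z},\ |\gamma|\leq T}(s-\rho),\qquad \phi:=P\Big(-\frac{d}{du}\Big)\omega.
$$
Integration by parts gives
$$
\hp(s)=P(s)\,\widehat{\omega}(s)=P(s)\,\widehat{\eta}(s)\,\widehat{\nu}(s).
$$
In the strip $0\leq\re s\leq2$, the function $\widehat{\eta}(s)$ decays faster than any power of $|t|$, and
$$
|P(s)|\leq(2+T+|t|)^{\deg P}\prod_{\rho\in\mc{Z},\ |\gamma|\leq T}\min\{1,|s-\rho|\}.
$$
Together with \eqref{eq:nu}, this proves (i). If $|t|\leq1/\ell$, then
\begin{equation}\label{eq:omega}
\re\widehat{\omega}(s)\geq(\cos1)\int_0^\ell\omega(u)e^{u\re s}\,du>0,
\end{equation}
so $\hp(s)$ can vanish only at a root of $P$. This proves (ii).
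\end{proof}

\subsection{Averaging over dilations}\label{sec:avg}
In this subsection $f$ is $\sg$-sparse, $\mc{Z}$ is as in Definition \ref{def:sparse}, and $\phi$ is given by Proposition \ref{prop:kernel} with $I=[\log a,\log b]$. For a locally bounded measurable function $E$ on $(0,\infty)$, put
$$
E_\phi(x):=\int_{\mb{R}}E(xe^u)\phi(u)\,du.
$$
We write $S:=(M_f)_\phi$. This function is continuous, and it vanishes for $x<1/b$.

\begin{lem}\label{lem:S}
We have $S(x)\ll x^\sg$ for all $x>0$. Moreover, $F\hp$ is holomorphic for $\re z>\sg$, and in that half-plane
\begin{equation}\label{eq:MellinS}
\int_0^\infty S(y)y^{-z-1}\,dy=\frac{F(z)\hp(z)}{z}.
\end{equation}
\end{lem}

\begin{proof}
For $\re z>1$ we have $\int_0^\infty M_f(ye^u)y^{-z-1}\,dy=e^{zu}F(z)/z$, with absolute convergence. Fubini's theorem gives \eqref{eq:MellinS} in this range. By \eqref{eq:sparse} and Proposition \ref{prop:kernel}(i),
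\begin{equation}\label{eq:decay}
F(s)\hp(s)\ll(2+|t|)^{-2}\qquad(\sg\leq\re s\leq2).
\end{equation}
In particular, the meromorphic function $F\hp$ has no pole in this closed strip. Mellin inversion gives
\begin{equation}\label{eq:inv}
S(x)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}F(s)\hp(s)\frac{x^s}{s}\,ds.
\end{equation}
By \eqref{eq:decay} we may move the line of integration to $\re s=\sg$, and we get $S(x)\ll x^\sg$. Both sides of \eqref{eq:MellinS} are now holomorphic for $\re z>\sg$, so the identity extends to that half-plane.
\end{proof}

The next lemma recovers an antiderivative from its average.

\begin{lem}\label{lem:local}
Let $E$ be locally bounded and measurable on $(0,\infty)$, let $z\in\mb{C}$, and let $G$ be an indefinite integral of $E(y)y^{-z-1}$. Put
$$
G^\sharp(x):=\int_{\mb{R}}G(xe^u)e^{zu}\phi(u)\,du.
$$
Then $G^\sharp$ is an indefinite integral of $E_\phi(y)y^{-z-1}$, and
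\begin{equation}\label{eq:local}
\hp(z)G(x)=G^\sharp(x)+x^{-z}\int_a^bE(wx)k_z(w)\,\frac{dw}{w},
\end{equation}
where
$$
k_z(w):=\begin{cases}\displaystyle w^{-z}\int_{-\infty}^{\log w}e^{zu}\phi(u)\,du&\text{if }w<1,\\[10pt] \displaystyle-w^{-z}\int_{\log w}^{\infty}e^{zu}\phi(u)\,du&\text{if }w\geq1.\end{cases}
$$
The function $k_z(w)$ is bounded for $w\in[a,b]$ and $z$ in any compact set.
\end{lem}

\begin{proof}
For $x_1,x_2>0$, a change of variables gives
$$
e^{zu}\big(G(x_2e^u)-G(x_1e^u)\big)=\int_{x_1}^{x_2}E(ye^u)y^{-z-1}\,dy.
$$
Integrating against $\phi(u)$ proves the first claim. Next,
$$
G(x)=G(xe^u)-x^{-z}\int_1^{e^u}E(wx)w^{-z}\,\frac{dw}{w}.
$$
We multiply by $e^{zu}\phi(u)$, integrate over $u$, and exchange the two integrations. This gives \eqref{eq:local}, since every $w$ between $1$ and $e^u$ lies in $[a,b]$ when $u\in I$. The last claim is clear.
\end{proof}

\subsection{Completing the proofs}

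\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:logs}]
Neither $0$ nor $1$ belongs to $\mc{Z}$, so $\hp(0)\hp(1)\neq0$ by Proposition \ref{prop:kernel}(ii). Fix $\delta\in(0,1-\sg)$ such that $\hp$ has no zero in the disc $|z-1|\leq\delta$. By Lemma \ref{lem:S}, the function $F$ is holomorphic on this disc.

Put $G_z(x):=\int_0^xM_f(y)y^{-z-1}\,dy$. Partial summation gives
\begin{equation}\label{eq:psz}
\sum_{n\leq x}\frac{f(n)}{n^z}=x^{-z}M_f(x)+zG_z(x).
\end{equation}
We apply Lemma \ref{lem:local} with $E=M_f$ and $G=G_z$. As $G_z^\sharp$ vanishes near $0$, we have
\begin{equation}\label{eq:Gsharp0}
G_z^\sharp(x)=\int_0^xS(y)y^{-z-1}\,dy.
\end{equation}
By Lemma \ref{lem:S}, uniformly for $|z-1|\leq\delta$,
\begin{equation}\label{eq:Gsharp}
G_z^\sharp(x)=\frac{F(z)\hp(z)}{z}+O\big(x^{\sg-\re z}\big).
\end{equation}
Combining \eqref{eq:local}, \eqref{eq:psz} and \eqref{eq:Gsharp}, we obtain in the same disc
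\begin{equation}\label{eq:z}
\sum_{n\leq x}\frac{f(n)}{n^z}-F(z)=x^{-z}\Big(M_f(x)+\frac{z}{\hp(z)}\int_a^bM_f(wx)k_z(w)\,\frac{dw}{w}+O(x^\sg)\Big).
\end{equation}
The case $z=1$ is \eqref{eq:main}, with $K:=k_1/\hp(1)$.

The left-hand side of \eqref{eq:z} is holomorphic in the disc. On the circle $|z-1|=\delta/\log(ex)$ we have $|x^{-z}|\ll1/x$, so there the right-hand side is
$$
\ll\sup_{ax\leq y\leq bx}|\tM_f(y)|+x^{\sg-1}.
$$
Cauchy's estimate for the $h$th derivative at $z=1$ now gives Theorem \ref{thm:logs}.

It remains to prove \eqref{eq:inverse}. By \eqref{eq:psz} with $z=1$, the function
\begin{equation}\label{eq:H}
H(y):=yR_f(y)-M_f(y)=y\big(G_1(y)-F(1)\big)
\end{equation}
is an indefinite integral of $R_f(y)$. By \eqref{eq:Gsharp},
\begin{equation}\label{eq:Hphi}
H_\phi(x)=x\big(G_1^\sharp(x)-F(1)\hp(1)\big)\ll x^\sg.
\end{equation}
We apply Lemma \ref{lem:local} with $z=0$, $E(y)=yR_f(y)$ and $G=H$, so that $G^\sharp=H_\phi$. This gives
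$$
\hp(0)H(x)=x\int_a^bR_f(wx)k_0(w)\,dw+O(x^\sg).
$$
Dividing by $x\hp(0)$, we obtain \eqref{eq:inverse} with $K^*:=-k_0/\hp(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\mc{Z}'$ be obtained from $\mc{Z}$ by deleting every copy of $\rho_0$, and let $j$ be the number of copies deleted. Choose $0<\ell\leq\log c$ with $\ell|\gamma_0|\leq1$. Let $\phi$ now be given by Proposition \ref{prop:kernel} for $\mc{Z}'$ and $I=[0,\ell]$. Then $\hp(\rho_0)\neq0$, and
$$
|F(s)\hp(s)|\min\{1,|s-\rho_0|\}^j\ll(2+|t|)^{-2}\qquad(\sg\leq\re s\leq2).
$$
So $F\hp$ has a pole at $\rho_0$ and no other pole in this strip. Formula \eqref{eq:inv} remains valid for $S=(M_f)_\phi$. Moving the line of integration to $\re s=\sg$, we get
$$
S(x)=x^{\rho_0}Q(\log x)+O(x^\sg),
$$
where $Q$ is a non-zero polynomial. Hence $|S(x)|\gg x^{\beta_0}$ for all large $x$. On the other hand,
$$
|S(x)|\leq cx\,\|\phi\|_\infty\int_x^{cx}|\tM_f(y)|\,\frac{dy}{y},
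$$
and the theorem follows.
\end{proof}

\section{Proof of Corollaries \ref{cor:Ram} and \ref{cor:L}}

Let $Z(s)$ be a fixed Dirichlet $L$-function or Dedekind zeta function. Let $N_Z(\theta,T)$ be the number of its zeros with $\beta>\theta$ and $|\gamma|\leq T$, counted with multiplicity. We use the following classical facts, in which the implied constants may depend on $Z$.

For $|t|\geq2$, the function $Z$ has $O(\log|t|)$ zeros with $0<\beta<1$ and $|\gamma-t|\leq1$. Summing over these zeros, we have
\begin{equation}\label{eq:logZ}
\log|Z(s)|=\sum_{|\gamma-t|\leq1}\log|s-\rho|+O(\log|t|)\qquad(1/2\leq\re s\leq2).
\end{equation}
For $\zeta$, see \cite[Thms.~9.2 and 9.6(B)]{Tit}. In general \eqref{eq:logZ} follows by integrating the expansion of $Z'/Z$ in \cite[Prop.~5.7]{IK} from $2+it$ to $s$. The extra Euler factors of an imprimitive character contribute $O(1)$.

If $Z$ is a Dirichlet $L$-function and $T\geq2$, then
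\begin{equation}\label{eq:Ingham}
N_Z(\theta,T)\ll T^{3(1-\theta)/(2-\theta)}(\log T)^9\qquad(1/2\leq\theta\leq4/5).
\end{equation}
This is due to Ingham for $\zeta$; see \cite[Thm.~9.19(B)]{Tit} and \cite[Thm.~12.1]{Mon}. If $Z=\zeta_k$ with $k$ of degree $d\geq3$, then Heath-Brown \cite{HB} showed that
\begin{equation}\label{eq:HB}
N_Z(\theta,T)\ll_\e T^{d(1-\theta)+\e}\qquad(1/2\leq\theta\leq1).
\end{equation}
The exponent of $T$ in \eqref{eq:Ingham} is less than $1$ when $\theta>1/2$. In \eqref{eq:HB} it can be made less than $1$ when $\theta>1-1/d$. By partial summation, the zeros with $\beta>\theta$ form a thin multiset for every $\theta>1/2$ in the first case, and for every $\theta>1-1/d$ in the second.

\begin{lem}\label{lem:Lsparse}
Let $1/2<\theta<\sg<1$, and suppose that the multiset $\mc{Z}$ of zeros of $Z$ with $\beta>\theta$ is thin. Suppose that $F$ is meromorphic for $\re s>1/2$ and holomorphic at $1$, and that $ZF$ has no pole in this half-plane except possibly at $1$. If $Z(s)F(s)\ll|t|^{O(1)}$ for $\sg\leq\re s\leq2$ and $|t|\geq2$, then $f$ is $\sg$-sparse.
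\end{lem}

\begin{proof}
Let $\sg\leq\re s\leq2$ and $|t|\geq2$. A zero in \eqref{eq:logZ} that does not belong to $\mc{Z}$ satisfies $|s-\rho|\geq\sg-\theta$. There are $O(\log|t|)$ such zeros, so together they contribute at least $-O_{\sg,\theta}(\log|t|)$. The zeros that do belong to $\mc{Z}$ contribute at least $\log\Pi_{\mc{Z}}(s)$. Therefore
$$
|Z(s)|\geq|t|^{-A_1}\,\Pi_{\mc{Z}}(s)
$$
for some constant $A_1$, and \eqref{eq:sparse} follows for $|t|\geq2$.

In the rectangle $\sg\leq\re s\leq2$, $|t|\leq2$, every pole of $F$ is a point of $\mc{Z}$, and its order is at most the multiplicity of that point. Hence $|F|\Pi_{\mc{Z}}$ is bounded there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L}]
The functions $Z$ and $Z'$ grow polynomially in vertical strips. Thus Lemma \ref{lem:Lsparse} applies, with $Z(s)=L(s,\chi)$, to each of
$$
\frac1{L(s,\chi)},\qquad\frac{L(2s,\chi^2)}{L(s,\chi)},\qquad-\frac{L'}{L}(s,\chi)-1_{\chi=\chi_0}\,\zeta(s),
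$$
where $\chi_0$ is the principal character. A finite linear combination of $\sg$-sparse functions is $\sg$-sparse, as one sees by taking the union of the multisets. Part (a) now follows from the orthogonality of characters. For (b), apply the lemma with $Z=\zeta_k$ and $F=-\zeta_k'/\zeta_k-\zeta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Ram}]
We may assume that $\e<1/4$. Take $\sg=1/2+\e$ and $\theta=1/2+\e/2$. By Corollary \ref{cor:L} with $q=1$, both $\mu$ and $\Lambda-1$ are $\sg$-sparse.

For $f=\mu$ we have $F(1)=0$, so that $R_f=m$. For $f=\Lambda-1$ we have $F=-\zeta'/\zeta-\zeta$ and $F(1)=-2C_0$. Hence, for $y\geq a$,
\begin{equation}\label{eq:dict}
R_f(y)=r(y)+O(1/y),\qquad\tM_f(y)=\frac{\Delta(y)}{y}+O(1/y).
\end{equation}
All four inequalities now follow from Theorem \ref{thm:main}.

It remains to check effectivity. The constants in \eqref{eq:logZ} and \eqref{eq:Ingham} are effective for $\zeta$, and every non-trivial zero has $|\gamma|>14$. So we have effective bounds for $A$ and $B$ in \eqref{eq:sparse}, for $T$ in \eqref{eq:T}, and for the degree and coefficients of $P$. Since $\nu$ is a probability measure, these give effective bounds for $\|\phi\|_\infty$ and for the constant in \eqref{eq:decay}. Finally, $|P(z)|\geq1$ for real $z$. By \eqref{eq:omega}, and allowing for the translation by $\log a$, both $|\hp(0)|$ and $|\hp(1)|$ are at least $a\cos1$.
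\end{proof}

\section{On the remainders in the prime number theorem}

In this section $f=\Lambda-1$, and $D$ is the function defined in \eqref{eq:D}.

\subsection{Removing the additive term}
Under the Riemann Hypothesis we use a short average in which the first zero dominates. Arguments of this type appear in \cite{SP} and \cite[Sec.~4]{BPT}.

\begin{lem}\label{lem:RH}
Assume the Riemann Hypothesis. For all large $x$, the function $D$ has a zero in $[x,2x]$.
\end{lem}

\begin{proof}
By \eqref{eq:explicit} we have $D(y)=2y^{-1/2}g(\log y)+O(1/y)$, where
$$
g(u):=\sum_{\gamma>0}\frac{\cos(\gamma u)}{1/4+\gamma^2}.
$$
Since $D$ is continuous, it suffices to show that on every closed interval of length $\log2$ the function $g$ takes a value above $0.0002$ and a value below $-0.0002$.

Let $g^*(u)$ be the mean of $g(u+v_1+v_2)$ over $|v_1|,|v_2|\leq0.09$. Then
$$
g^*(u)=\sum_{\gamma>0}\alpha(\gamma)\cos(\gamma u),\qquad\alpha(\gamma):=\frac1{1/4+\gamma^2}\Big(\frac{\sin(0.09\gamma)}{0.09\gamma}\Big)^2.
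$$
There are three zeros with $0<\gamma\leq30$, all simple. Their ordinates are $\gamma_1=14.1347\ldots$, $\gamma_2=21.0220\ldots$ and $\gamma_3=25.0108\ldots$, and
$$
\alpha(\gamma_1)>0.0028,\qquad\alpha(\gamma_2)<0.00057,\qquad\alpha(\gamma_3)<0.0002.
$$
We also have the classical evaluation
$$
\sum_{\gamma>0}\frac1{1/4+\gamma^2}=1+\frac{C_0}2-\frac{\log4\pi}2=0.02309\ldots,
$$
to which these three zeros contribute more than $0.0088$. Since $|\sin v|\leq v/4$ for $v\geq2.7$, it follows that $\sum_{\gamma>30}\alpha(\gamma)<0.0143/16<0.0009$. Therefore
$$
|g^*(u)-\alpha(\gamma_1)\cos(\gamma_1u)|<0.0017\qquad(u\in\mb{R}).
$$

As $u$ runs through a closed interval of length $0.33$, the phase $\gamma_1u$ runs through an interval of length greater than $4.66$. It thus comes within $\pi-2.33<0.82$ of an even multiple of $\pi$, and also of an odd multiple. Now $\cos0.82>0.68$, and $0.68\cdot0.0028-0.0017>0.0002$. So $g^*$ takes a value above $0.0002$ and a value below $-0.0002$ on each such interval. The same is then true of $g$ on each closed interval of length $0.33+0.36<\log2$.
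\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyadic}]
Put
$$
U(x):=\int_x^{2x}\frac{|\Delta(y)|}{y^2}\,dy,\quad V(x):=\int_x^{2x}\frac{|r(y)|}{y}\,dy,\quad D^*(x):=\max_{x\leq y\leq2x}|D(y)|.
$$
We must show that $D^*\ll\min\{U,V\}$. The functions $U$ and $V$ are continuous and positive, so we may assume that $x$ is large. By \eqref{eq:Dprime}, for every $y_0\in[x,2x]$,
\begin{equation}\label{eq:Dstar}
D^*(x)\leq|D(y_0)|+U(x),\qquad D^*(x)\leq2|D(y_0)|+2V(x).
\end{equation}
If the Riemann Hypothesis holds, we take $y_0$ to be the zero given by Lemma \ref{lem:RH}, and the claim follows.

Otherwise, $\zeta$ has a zero $\rho_0$ with $\beta_0>1/2$, and this zero is a pole of $F$. Fix $\sg\in(1/2,\beta_0)$. By Theorem \ref{thm:main} with $[a,b]=[1,2]$, and by \eqref{eq:dict}, we have $D(x)\ll\min\{U(x),V(x)\}+x^{\sg-1}$. Taking $y_0=x$ in \eqref{eq:Dstar}, we get
\begin{equation}\label{eq:Dstar2}
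D^*(x)\ll\min\{U(x),V(x)\}+x^{\sg-1}.
\end{equation}
Theorem \ref{thm:lower} and \eqref{eq:dict} give $U(x)\gg x^{\beta_0-1}$. Moreover,
$$
U(x)\leq V(x)+D^*(x)\ll V(x)+x^{\sg-1},
$$
so $V(x)\gg x^{\beta_0-1}$ as well. The term $x^{\sg-1}$ in \eqref{eq:Dstar2} can therefore be dropped.

The second assertion of the theorem follows from the first and the triangle inequality.
\end{proof}

\subsection{Sums over primes}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
We may assume that $\e<1/2$ and that $x$ is large. Put $\sg:=1/2+\e/2$, and use the notation of Section \ref{sec:avg} with $[a,b]=[1,c]$. The multiset $\mc{Z}$ from Lemma \ref{lem:Lsparse} consists of zeros of $\zeta$, so it has no real point. Hence $|\hp(z)|\gg1$ for $0\leq z\leq2$, by Proposition \ref{prop:kernel}(ii). Write
$$
W_i:=\sup_{x\leq y\leq cx}|E_i(y)|+x^\sg\log x.
$$
It suffices to show that $W_1,\dots,W_4$ are all of the same order. Below, $y$ denotes an arbitrary point of $[x,cx]$.

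The derivation of \eqref{eq:Dstar2} uses only that $f$ is $\sg$-sparse, and it applies with $c$ in place of $2$. It shows that $E_2(y)-E_1(y)=yD(y)\ll\min\{W_1,W_2\}$. Thus $W_1\asymp W_2$.

\smallskip
\emph{Comparison of $E_3$ with $E_1$.} Partial summation, together with a trivial bound for the higher prime powers, gives
\begin{equation}\label{eq:pi}
\pi(y)-\li(y)=\frac{\Delta(y)}{\log y}+\int_2^y\frac{\Delta(v)}{v(\log v)^2}\,dv+O(\sqrt y).
\end{equation}
Let $0\leq z\leq2$. By \eqref{eq:Gsharp0} and Lemma \ref{lem:S}, we have $G_z^\sharp(x)\ll x^\sg$. So \eqref{eq:local} gives $G_z(x)\ll x^\sg+x^{-z}W_1$. Since $M_f=\Delta+O(1)$, and the range from $x$ to $y$ contributes $O(x^{-z}W_1)$, we obtain
$$
\int_2^y\Delta(v)v^{-z-1}\,dv\ll x^\sg+x^{-z}W_1\qquad(0\leq z\leq2).
$$
For $z\geq2$ this integral is $O(2^{-z})$, because $\Delta(v)\ll v$. We multiply by $z$ and integrate, using $\int_0^\infty zv^{-z}\,dz=(\log v)^{-2}$. The integral in \eqref{eq:pi} is then seen to be $O(x^\sg+W_1/(\log x)^2)$. Hence
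$$
E_3(y)-E_1(y)\ll\frac{W_1}{\log x}+x^\sg\log x,
$$
and so $W_3\asymp W_1$ for large $x$.

\smallskip
\emph{Comparison of $E_4$ with $E_2$.} Since $r$ is bounded on $[1,\infty)$, partial summation gives
\begin{equation}\label{eq:Mertens}
\sum_{p\leq y}\frac1p-\log\log y-B_0=\frac{r(y)}{\log y}-\int_y^\infty\frac{E_2(v)}{v^2(\log v)^2}\,dv+O(y^{-1/2}).
\end{equation}
Put $E(v):=vR_f(v)$, so that $E(v)=E_2(v)+O(1)\ll v$ for $v\geq1$. By \eqref{eq:H} we have $E=M_f+H$. So $E_\phi(v)\ll v^\sg$, by Lemma \ref{lem:S} and \eqref{eq:Hphi}.

For $1<z\leq2$, apply Lemma \ref{lem:local} with $G(x)=-\int_x^\infty E(v)v^{-z-1}\,dv$. As $G^\sharp$ tends to $0$ at infinity,
$$
G^\sharp(x)=-\int_x^\infty E_\phi(v)v^{-z-1}\,dv\ll x^{\sg-z},
$$
uniformly in $z$. By \eqref{eq:local}, it follows that $G(x)\ll x^{-z}W_2$, and therefore
$$
\int_y^\infty E_2(v)v^{-z-1}\,dv\ll x^{-z}W_2\qquad(1<z\leq2).
$$
For $z\geq2$ this integral is $O(x^{1-z})$. We multiply by $z-1$ and integrate, using $\int_1^\infty(z-1)v^{-z}\,dz=v^{-1}(\log v)^{-2}$. The integral in \eqref{eq:Mertens} is then seen to be $O(W_2/(x(\log x)^2))$. Hence
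$$
E_4(y)-E_2(y)\ll\frac{W_2}{\log x}+x^{1/2}\log x,
$$
and so $W_4\asymp W_2$ for large $x$.
\end{proof}

\section{Optimality of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
For $x\geq1$ put
$$
Y(x):=xR_f(x)-x\int\tM_f(wx)\,d\kappa(w),\qquad\mc{Y}(s):=\int_1^\infty Y(x)x^{-s-1}\,dx.
$$
By hypothesis $Y(x)=o(x^\sg)$. Thus $\mc{Y}$ is holomorphic for $\re s>\sg$, and for each $t$,
\begin{equation}\label{eq:Abel}
\mc{Y}(\sg+\delta+it)=o(1/\delta)\qquad(\delta\to0^+).
\end{equation}
For $\re s>1$ we have
\begin{align*}
\int_1^\infty R_f(x)x^{-s}\,dx&=\frac{F(s)-F(1)}{s-1},\\
\int_1^\infty\tM_f(wx)x^{-s}\,dx&=w^{s-1}\Big(\frac{F(s)}{s}-\int_0^wM_f(y)y^{-s-1}\,dy\Big).
\end{align*}
The last integral is entire in $s$, because $M_f$ vanishes on $(0,1)$. It follows that
\begin{equation}\label{eq:Y}
\mc{Y}(s)=\frac{F(s)J(s)}{s(s-1)}-\frac{F(1)}{s-1}+J_1(s),
\end{equation}
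where $J_1$ is entire and
$$
J(s):=s-(s-1)\int w^{s-1}\,d\kappa(w).
$$
By analytic continuation, \eqref{eq:Y} holds for $\re s>\sg$. Hence $FJ$ has no pole in this half-plane, and by \eqref{eq:Abel} it has none on the line $\re s=\sg$ either. So $J$ vanishes at every pole of $F$ with $\re s\geq\sg$, to at least the order of that pole.

The function $J$ is entire, with $J(1)=1$ and $J(s)\ll e^{O(|s|)}$. By Jensen's formula, it has $O(T)$ zeros in the disc $|s-1|\leq T+1$. This proves the first assertion.

For the second assertion, recall that $\zeta$ has $\gg T\log T$ simple zeros on the critical line up to height $T$, for large $T$ (see \cite[Sec.~10.29]{Tit}). Each of them is a pole of both $1/\zeta$ and $-\zeta'/\zeta-\zeta$. So \eqref{eq:opt} cannot hold with $\sg=1/2$ for either $\mu$ or $\Lambda-1$.
\end{proof}

\end{document}
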